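# Multi-Structural Games and the Rank Barrier

Claude

*Autonomous unpublished manuscript*

**Abstract.** Multi-structural (MS) games and their relatives measure the number of quantifiers and the size of first-order sentences. They were designed to prove lower bounds beyond the reach of Ehrenfeucht-Fraïssé (EF) games, which measure quantifier rank. On ordered structures such bounds would separate complexity classes, so it has been proposed to prove them on unordered structures first. We show that removing the order does not remove the difficulty. Formula size is polynomially bounded in quantifier rank and $\log n$, for all NP properties of arbitrary $n$-element structures, if and only if NP is contained in polylogarithmic space. The number of quantifiers is so bounded if and only if NP has Boolean formulas of quasipolynomial size. For pairs of structures the collapse is unconditional and linear: if rank $q$ separates two $n$-element structures, then so do $O(q+\log n)$ quantifiers. We complement these results with lower bounds in two settings that escape the barrier. One polynomial-time property of logarithmic rank needs $\Omega(n^{1/k})$ quantifiers in $k$-variable logic for every $k$, and expressing $s$-$t$ distance at most $D$ takes exactly $3\log_3 D+O(1)$ quantifiers.

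## 1. Introduction

Immerman [Imm81] showed that every NL property of ordered $n$-element structures can be expressed with $O(\log n)$ quantifiers. A superlogarithmic lower bound for an NP property would therefore separate NL from NP. EF games cannot deliver such a bound, because on ordered structures every property has quantifier rank $O(\log n)$. Immerman accordingly introduced a game that counts quantifiers. It was rediscovered as the MS game by Fagin, Lenchner, Regan and Vyas [FLRV21].

Carmosino, Fagin, Immerman, Kolaitis, Lenchner and Sengupta [CFI+24a] compared the two games in detail. They also defined the quantifier-variable tree (QVT) game, which counts variables as well, and *syntactic games* for other measures, such as formula size. The main challenge they pose is to prove lower bounds with these games in two stages: unordered structures first, and ordered structures afterwards.

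Several known results suggest that the first stage is approachable. Fagin, Lenchner, Vyas and Williams [FLVW22] exhibit exponential gaps between rank and quantifier number when the size of the structures is unrestricted. A counting argument gives properties of strings that need about $n/\log n$ quantifiers [CFI+24b]. Grohe and Schweikardt [GS05] prove polynomial size lower bounds for three-variable sentences on linear orders. Vinall-Smeeth [Vin24] constructs pairs of $n$-element structures that $k$-variable logic can separate, but only with $2^{\Omega(n)}$ quantifiers. In each case the variables are limited, the property is not explicit, or the bound is not measured against $\log n$.

In this paper we ask how far these games can outperform EF games without those allowances. We begin with pairs. Suppose that a sentence with $k$ variables and rank $q$ separates two structures with at most $n$ elements. The sentence read off from Spoiler's strategy can have size exponential in $q$. The parallel play technique of [CFI+24b] reduces its number of quantifiers to $O(q\log n)$, but does not reduce its size. We prove that $O(q+\log n)$ quantifiers suffice, with an absolute constant. We also prove that size $k^{O(1)}(q+\log n)$ suffices with $O(k)$ variables (Theorem 4.1). In particular, the exponential lower bounds of [Vin24] disappear once the number of variables is multiplied by a constant.

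Our main result concerns properties (Theorems 5.2 and 5.3). Some NP property has quantifier number superpolynomial in its rank plus $\log n$ if and only if NP lacks Boolean formulas of quasipolynomial size. The same gap exists for formula size if and only if NP is not contained in polylogarithmic space. Both statements are unchanged if we restrict attention to ordered structures. At this scale, then, the two stages of the challenge are equivalent.

Much smaller gaps already have consequences (Theorem 5.4). If an NP property is definable with boundedly many variables and rank $q$, then a lower bound of $40(q+\log n)$ quantifiers implies $\mathrm{NP}\not\subseteq\mathrm{NC}^1/\mathrm{poly}$.

These results are analogues, far below polynomial time, of the theorem of Abiteboul and Vianu [AV95] that least and partial fixed-point logic coincide on unordered structures exactly when $\mathrm{P}=\mathrm{PSPACE}$. We use their idea of ordering types, in the form developed by Dawar, Lindell and Weinstein [DLW95]. Otto [Ott97] treats the resulting invariants and the problem of recovering a structure from its invariant. Our new ingredient is an invariant, called the *chart*, each of whose bits can be read with only $O(q+\log n)$ quantifiers, even when the number of variables grows with $n$.

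Finally, we prove unconditional lower bounds in two settings that the barrier does not cover. The first is a fixed number of variables. Here a simple diagonalization gives polynomial lower bounds for polynomial-time properties, including on ordered structures with arithmetic, which addresses the closing question of [CFI+24a]. The second is a gap of a small constant factor. We show that the upper bound of [FLVW22] for $s$-$t$ connectivity is optimal, closing the gap left in that paper. We do not prove a superlogarithmic bound for an NP property of ordered structures with unrestricted variables.

## 2. Preliminaries

We work over a finite schema of relation and constant symbols, on which hidden constants may depend. Structures are finite and nonempty, $n\ge2$, and logarithms have base 2 unless indicated. The universe of $\mathbf A$ is $A$.

### 2.1. Measures

The *size* of a formula is the number of nodes in its parse tree. We write $\mathrm{FO}^k$ for the formulas with variables among $x_1,\dots,x_k$. A *$(k,q)$-sentence* is an $\mathrm{FO}^k$-sentence of rank at most $q$. Since variables can be renamed according to their nesting depth, we always assume $1\le k\le q$.

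A sentence *separates* $(\mathcal A,\mathcal B)$ if it holds throughout $\mathcal A$ and fails throughout $\mathcal B$. Spoiler wins the $r$-round MS game on $(\mathcal A,\mathcal B)$ exactly when a sentence with $r$ quantifiers separates them [Imm81, FLRV21]. The EF game on a pair corresponds in the same way to rank, and the QVT game to quantifiers and variables together [CFI+24a]. We use the games only through these equivalences.

A *property* $P$ is an isomorphism-closed class of structures. We write
$$\mathrm{qr}_P(n)\le \mathrm{qn}_P(n)\le \mathrm{size}_P(n)$$
for the least rank, number of quantifiers, and size of a sentence that defines $P$ on $n$-element structures. No uniformity is required. The results of Section 5 also hold, with the same proofs, for the convention "at most $n$ elements".

A binary string is viewed as a linear order with a unary predicate. In a linear order with at most $n$ elements, each position is definable with three variables and rank $\log n+O(1)$. Hence every property of ordered structures has rank $O(\log n)$ [Imm81], and every set of strings of length at most $n$ is defined by a $(3,\log n+O(1))$-sentence.

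Boolean formulas have fan-in two. The class $\mathrm{NC}^1/\mathrm{poly}$ consists of the languages with formulas of depth $O(\log n)$. Polylogarithmic depth is equivalent to quasipolynomial size [Spi71]. We put $\mathrm{polyL}=\bigcup_c\mathrm{DSPACE}[\log^c n]$.

### 2.2. Saving quantifiers

We need two standard devices. Let $w\ge2$. Quantifier-free formulas have *$w$-height* 0. Applying one quantifier, or forming a conjunction or disjunction of at most $w$ formulas, increases the maximum $w$-height by at most one. Negation leaves it unchanged. The first lemma is a form of parallel play [CFI+24b].

**Lemma 2.1.** *A sentence $\varphi$ of $w$-height $d$ is equivalent to a sentence with at most $2d+2w$ quantifiers.*

*Proof.* Push negations inward and take fresh variables $z_1,\dots,z_w$. We show by induction that, when the $z_j$ have distinct values, a formula of $w$-height at most $d$ is equivalent to $\Pi_d\theta$. Here $\theta$ is quantifier-free and $\Pi_d=\exists u_d\forall v_d\cdots\exists u_1\forall v_1$.

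For a quantifier, rename its variable and add a dummy quantifier. For a disjunction, use
$$\bigvee_j\Pi_d\theta_j\ \equiv\ \Pi_{d+1}\bigvee_j(u_{d+1}=z_j\wedge\theta_j).$$
Conjunctions are dual. Quantifying distinct $z_1,\dots,z_w$ existentially gives a sentence with $2d+w$ quantifiers that defines the models of $\varphi$ with at least $w$ elements.

The smaller models are defined by $\exists x_1\cdots\exists x_{w-1}\forall y\,(\eta(\bar x)\wedge\bigvee_i y=x_i)$ for a suitable quantifier-free $\eta$. Take the disjunction of the two sentences. ∎

In a structure with at least two elements, fix an arbitrary element $z$. A variable $b$ then represents a *bit*, namely the truth value of $b=z$. A Boolean circuit on such bits is expressible by a formula of linear size, by quantifying one bit per gate. The second lemma is the usual abbreviation trick [FR79]. All formulas in it may use the parameter $z$.

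**Lemma 2.2.** *Let $R_0,\dots,R_d$ be $m$-ary relations. Suppose that $R_0$ is defined by a formula of size $s_0$ with $v_0$ variables. Suppose that each $R_i$ is defined from $R_{i-1}$ by a formula $\delta_i$ of size at most $s$, with at most $v$ quantifiers and at most $v$ occurrences of $R_{i-1}$. Then, on structures with at least two elements, $R_d$ is defined by a formula of size $O(s_0+dms)$ with $v_0+O(m+v)$ variables.*

*Proof.* Let $R_i^*(\bar x,b)$ mean $R_i(\bar x)\leftrightarrow b=z$. Write $\delta_i\leftrightarrow b=z$ in prenex form as $\Pi\,\theta(R_{i-1}(\bar t_1),\dots,R_{i-1}(\bar t_h))$, where $h\le 2v$ and $\Pi$ has at most $2v$ quantifiers. Then $R_i^*(\bar x,b)$ is defined by
$$\Pi\,\exists b_1\cdots b_h\Big[\theta(b_1=z,\dots,b_h=z)\wedge\forall\bar y\,c\,\Big(\bigvee_{l}(\bar y=\bar t_l\wedge c=b_l)\to\exists\bar x\,b\,\big(\bar x=\bar y\wedge b=c\wedge R^*_{i-1}(\bar x,b)\big)\Big)\Big].$$
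This formula has size $O(ms)$. It mentions $R^*_{i-1}$ once, with the original arguments, so all stages can be nested using the same variables. Finally, $R_0^*$ has size $O(s_0)$, and $R_d(\bar x)$ is $\exists b\,(b=z\wedge R_d^*(\bar x,b))$. ∎

### 2.3. Types

Fix $k$. An *atom* is an atomic formula in $x_1,\dots,x_k$, and we count $x_1=x_1$ as one. There are $k^{O(1)}$ atoms. For $\bar a\in A^k$, let $\bar a[j/u]$ be the result of replacing the $j$-th entry by $u$. Let $t_0(\bar a)$ be the set of atoms true of $\bar a$, and put
$$S^i_j(\bar a)=\{t_i(\bar a[j/u]):u\in A\},\qquad t_{i+1}(\bar a)=\big(t_0(\bar a),S_1^i(\bar a),\dots,S_k^i(\bar a)\big).$$
By induction on $i$, the *type* $t_i(\bar a)$ determines $t_{i'}(\bar a)$ for $i'\le i$. It also determines the truth value at $\bar a$ of each $\mathrm{FO}^k$-formula of rank at most $i$. Thus the set
$$T(\mathbf A)=\{t_q(\bar a):\bar a\in A^k\}$$
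determines which $(k,q)$-sentences hold in $\mathbf A$.

## 3. Naming Types

Fix $n$ and $1\le k\le q$. All structures in this section have at most $n$ elements. We associate with each structure a binary string that determines $T(\mathbf A)$ and whose bits are cheap to define.

### 3.1. The order on types

For finite subsets $S,S'$ of a linear order, let $S<S'$ mean that $S\ne S'$ and the largest element of their symmetric difference lies in $S'$. This is again a linear order. Fixing an order on the atoms thus orders the types of level 0. Given the order at level $i$, order the types of level $i+1$ lexicographically by their $k+1$ components.

**Lemma 3.1.** *The relation $L_i(\bar x,\bar y)$ given by $t_i(\bar x)<t_i(\bar y)$ is defined by a formula of $(k+1)$-height at most $8i$. On structures with at least two elements, it is also defined, with the parameter $z$, by a formula of size $O(k^{O(1)}(i+1))$ with $O(k)$ variables.*

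*Proof.* The relation $L_0$ has a quantifier-free definition of size polynomial in $k$. For the inductive step, observe that $S<S'$ if and only if

> there is $\sigma\in S'$ such that each member of $S$ is either smaller than $\sigma$, or is a member of $S'$ larger than $\sigma$.

If $S<S'$, the maximum of the symmetric difference is such a $\sigma$. Conversely, such a $\sigma$ lies in $S'\setminus S$ and exceeds every member of $S\setminus S'$.

Let $E_i(\bar x,\bar y)$ be $\neg L_i(\bar x,\bar y)\wedge\neg L_i(\bar y,\bar x)$. For $1\le j\le k$, the relation $S^i_j(\bar x)<S_j^i(\bar y)$ is then defined by
$$\Lambda_j(\bar x,\bar y):=\exists v\,\forall u\,\Big(L_i(\bar x[j/u],\bar y[j/v])\vee\exists v'\big(L_i(\bar y[j/v],\bar y[j/v'])\wedge E_i(\bar x[j/u],\bar y[j/v'])\big)\Big).$$
With $\Lambda_0:=L_0$, we have
$$L_{i+1}(\bar x,\bar y)\equiv\bigvee_{j=0}^k\Big(\Lambda_j(\bar x,\bar y)\wedge\bigwedge_{j'<j}\neg\Lambda_{j'}(\bar y,\bar x)\Big).$$
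The first display adds six to the height, and the second adds two.

For the size bound, rewrite the second display as
$$\Lambda_0(\bar x,\bar y)\vee\big(\neg\Lambda_0(\bar y,\bar x)\wedge(\Lambda_1(\bar x,\bar y)\vee\cdots)\big).$$
This has $O(k)$ quantifiers and $O(k)$ occurrences of $L_i$, so Lemma 2.2 applies. ∎

### 3.2. Names and charts

A structure may realize $n^k$ types, and locating one of them by binary search on $k$-tuples costs about $k^2\log n$ quantifiers. We instead describe a tuple by $k$ digits, each of which can be checked separately by a search on single elements.

For $\bar a\in A^k$ and $u\in A$, put
$$\bar a^1(u)=(u,\dots,u),\qquad \bar a^j(u)=(a_1,\dots,a_{j-1},u,a_1,\dots,a_1)\quad(2\le j\le k),$$
and let $\bar a^j=\bar a^j(a_j)$. Thus $\bar a^k=\bar a$, and $\bar a^j(u)=\bar a^{j-1}[j/u]$ for $j\ge 2$.

**Definition 3.2.** Let $D_j(\bar a)=\{t_{q+k-j}(\bar a^j(u)):u\in A\}$. The *digit* $d_j(\bar a)$ is the number of members of $D_j(\bar a)$ that are smaller than $t_{q+k-j}(\bar a^j)$. The *name* of $\bar a$ is
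$$\nu(\bar a)=(d_1(\bar a),\dots,d_k(\bar a))\in\{0,\dots,n-1\}^k.$$

The level drops by one with each digit. This is what makes the next lemma true.

**Lemma 3.3.** *If two tuples $\bar a,\bar b$ of the same structure have the same name, then $t_q(\bar a)=t_q(\bar b)$.*

*Proof.* We show by induction on $j$ that $t_{q+k-j}(\bar a^j)=t_{q+k-j}(\bar b^j)$. The $j$-th digits agree, so it suffices to show $D_j(\bar a)=D_j(\bar b)$. The set $D_1$ does not depend on the tuple. For $j\ge2$, the set $D_j(\bar a)=S_j^{q+k-j}(\bar a^{j-1})$ is a component of $t_{q+k-j+1}(\bar a^{j-1})$, so the induction hypothesis applies. The case $j=k$ is the lemma. ∎

**Definition 3.4.** The *chart* $\chi(\mathbf A)$ is the binary string with the following entries, listed lexicographically. Here $\mu,\mu'$ range over $\{0,\dots,n-1\}^k$.

- For each atom $\alpha$, the entry $(\alpha,\mu)$ is 1 iff some tuple with name $\mu$ satisfies $\alpha$.
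- For each $1\le j\le k$, the entry $(j,\mu,\mu')$ is 1 iff $\nu(\bar a)=\mu$ and $\nu(\bar a[j/u])=\mu'$ for some $\bar a$ and $u$.

The length of the chart lies between $n^k$ and $n^{O(k)}$. For any string $\chi$ of this length, define $t_0^\chi(\mu)=\{\alpha:\chi(\alpha,\mu)=1\}$, and
$$t^\chi_{i+1}(\mu)=\Big(t_0^\chi(\mu),\ \{t_i^\chi(\mu'):\chi(1,\mu,\mu')=1\},\ \dots,\ \{t_i^\chi(\mu'):\chi(k,\mu,\mu')=1\}\Big).$$
Put $T(\chi)=\{t_q^\chi(\mu):\chi(x_1=x_1,\mu)=1\}$.

**Lemma 3.5.** $T(\chi(\mathbf A))=T(\mathbf A)$.

*Proof.* Let $\chi=\chi(\mathbf A)$. The names $\mu$ with $\chi(x_1=x_1,\mu)=1$ are exactly the names of tuples. It therefore suffices to show $t_i^\chi(\nu(\bar a))=t_i(\bar a)$ for all $\bar a$ and all $i\le q$.

For $i=0$ this follows from Lemma 3.3. Assume it for some $i<q$. The $j$-th set in $t^\chi_{i+1}(\nu(\bar a))$ is then the union of the sets $S^i_j(\bar b)$ over all $\bar b$ with the same name as $\bar a$. By Lemma 3.3, each such $\bar b$ has $t_{i+1}(\bar b)=t_{i+1}(\bar a)$. Hence the union is $S_j^i(\bar a)$. ∎

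### 3.3. Reading the chart

**Proposition 3.6.** *Let $H=17q+2\lceil\log n\rceil+5$.*

*(a) Each entry of the chart is defined by a sentence of $(k+1)$-height at most $H$.*

*(b) Each entry is defined by a sentence of size $O(k^{O(1)}(q+\log n))$ with $O(k)$ variables.*

*(c) There is a formula $\mathrm{Entry}(z,\bar p)$, of size polynomial in $q+\log n$, which says on structures with at least two elements that the entry indexed by the bits $\bar p$ is 1.*

*Proof.* Fix $j$, and treat $\bar x$ as a tuple of parameters. Write $u\prec v$ for $L_{q+k-j}(\bar x^j(u),\bar x^j(v))$. Let $C_h(u,v)$ say that there is a $\prec$-chain with $h$ steps from $u$ to $v$, where $C_0$ is equality. Then
$$d_j(\bar x)\ge h\iff\exists u\,C_h(u,x_j),\qquad C_{h+h'}(u,v)\iff\exists y\,\big(C_h(u,y)\wedge C_{h'}(y,v)\big).$$
Let $N_\mu(\bar x)$ be the conjunction over $j$ of "$d_j(\bar x)\ge\mu_j$ and not $d_j(\bar x)\ge\mu_j+1$". The two kinds of entries are defined by
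$$\exists\bar x\,(N_\mu(\bar x)\wedge\alpha(\bar x))\qquad\text{and}\qquad\exists\bar x\,(N_\mu(\bar x)\wedge\exists x_j\,N_{\mu'}(\bar x)).\tag{1}$$
It remains to bound the cost of $C_h$ for $h\le n$.

(a) By Lemma 3.1 and $k\le q$, the relation $\prec$ has height at most $16q$. Halving $h$ gives $C_h$ height at most $16q+2\lceil\log n\rceil$. Forming $N_\mu$ adds three, and (1) adds at most $k+2$.

(b) Let $g$ run through the prefixes of the binary expansion of $h$. Define $R(\bar x,u,v,b)$ to be $C_g(u,v)$ if $b=z$, and $C_1(u,v)$ otherwise. Passing from $g$ to $2g$ or $2g+1$ takes $O(1)$ quantifiers and $O(1)$ occurrences of $R$. By Lemmas 2.2 and 3.1, $C_h$ has a definition within the stated bounds. Each sentence in (1) contains $O(k)$ of these definitions, and they can share their bound variables. We quantify $z$ existentially. In a one-element structure the only name is $(0,\dots,0)$, so this case is handled separately at an additional cost of $O(k)$.

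(c) Now give $h$ in binary by $\ell=\lceil\log(n+1)\rceil$ bits. Let $R_i(\bar x,u,v,h)$ mean that $h\le2^i$ and $C_h(u,v)$. The relation $R_0$ is defined using Lemma 3.1. The relation $R_{i+1}$ says that there are $y,h',h''$ with $h=h'+h''$, $R_i(\bar x,u,y,h')$ and $R_i(\bar x,y,v,h'')$. By Lemma 2.2, $R_\ell$ has size polynomial in $q+\log n$. So do the formulas (1), with $\mu$ and $\mu'$ given by bits. Finish with a case distinction over the polynomially many choices of $\alpha$ or $j$. ∎

## 4. EF Games vs. Syntactic Games on Pairs

**Theorem 4.1.** *Let $\mathbf A$ and $\mathbf B$ have at most $n$ elements and be separated by a $(k,q)$-sentence. Then they are separated by*

*(a) a sentence with at most $36q+4\lceil\log n\rceil+12$ quantifiers, and by*

*(b) a sentence of size $O(k^{O(1)}(q+\log n))$ with $O(k)$ variables.*

*Proof.* We have $T(\mathbf A)\ne T(\mathbf B)$, so by Lemma 3.5 the two charts differ in some entry. The sentence defining this entry, or its negation, is separating. Part (b) is now Proposition 3.6(b). For part (a), Proposition 3.6(a) and Lemma 2.1 give at most $2H+2(k+1)$ quantifiers, and $k\le q$. ∎

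For fixed $k$, the size in (b) is $O(q+\log n)$. The term $q$ is clearly needed, and Proposition 6.4 shows that $\log n$ is needed too.

**Corollary 4.2.** *Two structures with at most $n$ elements that are separated by any $\mathrm{FO}^k$-sentence are separated by a sentence of size $n^{O(k)}$ with $O(k)$ variables.*

*Proof.* The partition of the disjoint union of $A^k$ and $B^k$ by $t_i$ stops refining after at most $2n^k$ steps. Thus $T(\mathbf A)\ne T(\mathbf B)$ for $q=2n^k$, and the proof of Theorem 4.1(b) applies. ∎

It is shown in [CFI+24a] that finite sets of structures always suffice for MS games, while singletons do not. The next result shows how large the sets have to be.

**Corollary 4.3.** *Let $\mathcal A$ and $\mathcal B$ be nonempty finite sets of structures with at most $n$ elements. Suppose that Spoiler wins the $q$-round EF game on every pair in $\mathcal A\times\mathcal B$. Then he wins the MS game on $(\mathcal A,\mathcal B)$ within*
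$$36q+4\lceil\log n\rceil+2\lceil\log|\mathcal A|\rceil+2\lceil\log|\mathcal B|\rceil+12$$
*rounds.*

*Proof.* Take $k=q$. Each pair has a separating sentence $\varphi_{\mathbf A,\mathbf B}$ of $(q+1)$-height at most $H$. Write $\bigvee_{\mathbf A}\bigwedge_{\mathbf B}\varphi_{\mathbf A,\mathbf B}$ using balanced binary trees, and apply Lemma 2.1. ∎

So an MS game in which Duplicator survives for $\omega(q+\log n)$ rounds must start with superpolynomially many structures.

## 5. EF Games vs. Syntactic Games on Properties

In this section, $\mathcal C$ is any of the classes NP, PSPACE, EXP and NEXP. For a property $P$, let $K_P$ be the language of all tuples $(1^n,1^k,1^q,\chi)$ such that $\chi$ has the length of a chart and $T(\chi)=T(\mathbf B)$ for some $n$-element structure $\mathbf B\in P$.

**Lemma 5.1.** *If $P\in\mathcal C$, then $K_P\in\mathcal C$. If a $(k,q)$-sentence defines $P$ on $n$-element structures, then every $n$-element structure $\mathbf A$ satisfies*
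$$\mathbf A\in P\iff(1^n,1^k,1^q,\chi(\mathbf A))\in K_P.$$

*Proof.* To decide $K_P$, guess or enumerate $\mathbf B$ and check that $\mathbf B\in P$. Then compute the relation "has the same type of level $i$" on the disjoint union of $B^k$ and the set of names, for $i=0,\dots,q$. Each level is obtained from the previous one in time $n^{O(k)}$. Hence $T(\chi)=T(\mathbf B)$ can be tested in time polynomial in the input length.

If $\mathbf A\in P$, then $\mathbf B=\mathbf A$ is a witness, by Lemma 3.5. Conversely, any witness $\mathbf B$ has $T(\mathbf B)=T(\mathbf A)$. It therefore agrees with $\mathbf A$ on the defining sentence, and so $\mathbf A\in P$. ∎

### 5.1. Number of quantifiers

**Theorem 5.2.** *The following statements are equivalent.*

*(a) Every language in $\mathcal C$ has Boolean formulas of quasipolynomial size.*

*(b) For every schema and every property $P\in\mathcal C$, $\mathrm{qn}_P(n)$ is bounded by a polynomial in $\mathrm{qr}_P(n)+\log n$.*

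*(c) For every property $P\in\mathcal C$ of ordered structures, $\mathrm{qn}_P(n)$ is polylogarithmic.*

*Proof.* (a) ⇒ (b). Let $k=q=\max(1,\mathrm{qr}_P(n))$. The input in Lemma 5.1 has length $n^{O(q)}$. At this length, $K_P$ has a Boolean formula of depth $d$ polynomial in $q\log n$. Fix the input bits that encode $n$, $k$ and $q$, and replace the remaining ones by the sentences of Proposition 3.6(a). The result defines $P$ on $n$-element structures and has $(q+1)$-height at most $d+H$. Apply Lemma 2.1.

(b) ⇒ (c). Properties of ordered structures have rank $O(\log n)$.

(c) ⇒ (a). View a language in $\mathcal C$ as a property of strings. Take a prenex sentence with $r$ quantifiers that defines it at length $n$, and expand each quantifier into a balanced tree of depth $\lceil\log n\rceil$. At each leaf, the quantifier-free part depends on at most $r$ input bits, so it has a formula of depth $O(r)$. The total depth is $O(r\log n)$, which is polylogarithmic. ∎

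### 5.2. Formula size

Although our sequences of sentences are nonuniform, formula size corresponds to a uniform complexity class.

**Theorem 5.3.** *The following statements are equivalent.*

*(a) $\mathrm{NP}\subseteq\mathrm{polyL}$.*

*(b) For every schema and every property $P\in\mathrm{NP}$, $\mathrm{size}_P(n)$ is bounded by a polynomial in $\mathrm{qr}_P(n)+\log n$.*

*(c) For every property $P\in\mathrm{NP}$ of ordered structures, $\mathrm{size}_P(n)$ is polylogarithmic.*

*Proof.* (a) ⇒ (b). Let $M$ decide $K_P$ in polylogarithmic space, and let $k=q=\max(1,\mathrm{qr}_P(n))$. Consider $M$ on input $(1^n,1^k,1^q,\chi(\mathbf A))$. A configuration, including the position of the input head, is a string of $m$ bits, where $m$ is polynomial in $q\log n$.

A circuit of size polynomial in $m$ computes from the head position either the scanned symbol, if it lies outside the chart, or the index of the scanned entry. By Proposition 3.6(c), the relation
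$$R_0(\bar c,\bar c'):\quad \bar c=\bar c'\text{, or } M\text{ moves from }\bar c\text{ to }\bar c'\text{ in one step}$$
is thus defined by a formula of size polynomial in $q+\log n$.

Let $R_{i+1}$ be the composition of $R_i$ with itself. Then $R_m$ is reachability, and by Lemma 2.2 it also has a definition of polynomial size. The required sentence says that, for some $z$, an accepting configuration is reachable from the initial one.

(b) ⇒ (c). This follows as in Theorem 5.2.

(c) ⇒ (a). Sentences of polylogarithmic size can be enumerated, and evaluated on strings, in polylogarithmic space. We remove the nonuniformity in the manner of Karp and Lipton [KL80]. Instances are padded so that all queries made on a given input have the same length.

First, SAT is decidable in quasipolynomial time. Try each sentence within the size bound for SAT as the oracle in the usual search for a satisfying assignment. Accept if an assignment found in this way satisfies the input formula.

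Second, $\mathrm P\subseteq\mathrm{polyL}$. Consider the language of pairs $(C,g)$ such that $C$ is a circuit with constant inputs and its gate $g$ has value 1. Given $C$, try each sentence within the size bound for this language, until the values it assigns to the gates satisfy all the gate equations. Some sentence passes this test, and the equations have only one solution. So the circuit value problem is in polyL, and this problem is P-complete under logarithmic-space reductions.

By padding, the second statement places quasipolynomial time in polyL. With the first, this gives $\mathrm{NP}\subseteq\mathrm{polyL}$. ∎

The implication from (a) to (b) extends to every syntactic measure that is polynomially bounded in formula size. Since $\mathrm{NL}\subseteq\mathrm{polyL}$, a lower bound on any such measure that is superpolynomial in $\mathrm{qr}_P(n)+\log n$, for an NP property $P$ of unordered structures, would prove $\mathrm{NL}\ne\mathrm{NP}$.

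### 5.3. Small gaps

**Theorem 5.4.** *Suppose that $\mathcal C\subseteq\mathrm{NC}^1/\mathrm{poly}$. For every $P\in\mathcal C$ and $\varepsilon>0$ there is a constant $c$ such that, whenever a $(k,q)$-sentence defines $P$ on $n$-element structures,*
$$\mathrm{qn}_P(n)\le 37q+4\log n+\varepsilon k\log n+c.$$

*Proof.* The input in Lemma 5.1 has length $n^{O(k)}+O(q)$. So $K_P$ has a Boolean formula of depth $d\le c_1(k\log n+q)$ at this length, where $c_1$ depends only on $P$. Choose an integer $t$ with $4c_1/t\le\min(\varepsilon,1)$.

Cut the formula into layers of depth $t$. Each piece has at most $2^t$ inputs, so it has a disjunctive normal form with fan-in at most $2^{2^t}$. Substitute the sentences of Proposition 3.6(a), and let $w=\max(k+1,2^{2^t})$. The resulting sentence defines $P$ on $n$-element structures and has $w$-height at most $2\lceil d/t\rceil+H$. By Lemma 2.1,
$$\mathrm{qn}_P(n)\le4\lceil d/t\rceil+2H+2w\le(\varepsilon k\log n+q)+(34q+4\log n)+2q+c$$
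for a suitable constant $c$. ∎

**Corollary 5.5.** *Let $P\in\mathcal C$ be a property of arbitrary structures. Each of the following implies $\mathcal C\not\subseteq\mathrm{NC}^1/\mathrm{poly}$.*

*(a) For some fixed $k$, $P$ is defined on $n$-element structures by $(k,q(n))$-sentences, and $\mathrm{qn}_P(n)\ge40(q(n)+\log n)$ for infinitely many $n$.*

*(b) $\mathrm{qr}_P(n)\to\infty$, and for some $\delta>0$ we have $\mathrm{qn}_P(n)\ge\delta\,\mathrm{qr}_P(n)\log n$ for infinitely many $n$.*

*Proof.* Apply Theorem 5.4, with $\varepsilon=1/k$ for (a), and with $k=q=\mathrm{qr}_P(n)$ and $\varepsilon=\delta/2$ for (b). ∎

To our knowledge, the conclusion of Corollary 5.5 is open even for $\mathcal C=\mathrm{NEXP}$.

## 6. Lower Bounds with a Fixed Number of Variables

The sentences constructed in Section 5 use a growing number of variables. We now show that this cannot be avoided. The following relation between quantifier number and size is known (see [Vin24]).

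**Lemma 6.1.** *For fixed $k$, every $\mathrm{FO}^k$-sentence with $r$ quantifiers is equivalent to an $\mathrm{FO}^k$-sentence of size $O(r+1)$.*

*Proof.* Delete the maximal quantifier-free subformulas from the parse tree. What remains has $r$ quantifier nodes and at most $r$ branching nodes, and its other nodes lie on at most $2r$ paths. Each path turns the subformula $\psi$ below it into a formula equivalent to $(\psi\wedge\alpha)\vee\beta$ or $(\neg\psi\wedge\alpha)\vee\beta$, where $\alpha$ and $\beta$ are quantifier-free. Every quantifier-free formula has an equivalent of bounded size that uses no new variables. ∎

Fix a prefix-free binary code for pairs $(k,\varphi)$ with $\varphi\in\mathrm{FO}^k$, in which $k$ is written in unary and $\varphi$ in Polish notation. By Lemma 6.1 there is a constant $c_k$ such that every $\mathrm{FO}^k$-sentence with $r$ quantifiers has an equivalent whose code has length at most $c_k(r+1)$.

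The next proposition uses the familiar device of diagonalizing against advice that is read from the input.

**Proposition 6.2.** *For every $k$ there is a polynomial-time property of strings for which $\mathrm{FO}^k$ needs $\Omega(n)$ quantifiers, even with built-in order, addition and multiplication.*

*Proof.* Take the strings $x$ that begin with the code of a pair $(k,\varphi)$ such that $\varphi$ is false in $x$. Evaluating $\varphi$ bottom-up takes time $n^{O(k)}$.

Suppose that $\varphi\in\mathrm{FO}^k$ defines this property at length $n$ and has a code of length at most $n$. Pad the code to length $n$. The resulting string satisfies $\varphi$ if and only if it does not. Hence a defining sentence with $r$ quantifiers has $c_k(r+1)>n$. ∎

On ordered structures, one property in P that worked for all $k$ would separate NL from P [Imm81]. Without order, such a property exists. The idea of padding a structure with elements that realize few types is borrowed from [DLW95].

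**Theorem 6.3.** *There is a polynomial-time property $P$ that is defined on $n$-element structures by a $(3,\log n+O(1))$-sentence, but for which $\mathrm{FO}^k$ needs $\Omega(n^{1/k})$ quantifiers for every fixed $k$.*

*Proof.* For a string $x$ of length $m\le n$, let $\mathbf A_{x,n}$ consist of the string $x$, marked by an additional unary predicate, and $n-m$ isolated elements. Let $P$ consist of the structures isomorphic to some $\mathbf A_{x,n}$ such that

- $x$ begins with the code of a pair $(k,\varphi)$,
- $(m+k)^k\le n$, and
- $\mathbf A_{x,n}\not\models\varphi$.

An $\mathrm{FO}^k$-sentence cannot tell $k$ isolated elements from more. So $\varphi$ can be evaluated in a structure with at most $m+k$ elements, where each subformula has a table with at most $(m+k)^k\le n$ rows. Thus $P$ is decidable in polynomial time.

For fixed $n$, membership of $\mathbf A_{x,n}$ in $P$ depends only on $x$. Having the form $\mathbf A_{x,n}$ is expressed by a fixed $\mathrm{FO}^3$-sentence. This gives the upper bound on rank.

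For the lower bound, fix $k$, let $n$ be large, and put $m=\lfloor n^{1/k}\rfloor-k$. Suppose that $\varphi\in\mathrm{FO}^k$ defines $P$ on $n$-element structures and has a code of length at most $m$. Pad the code to a string $x$ of length $m$. Then $\mathbf A_{x,n}$ satisfies $\varphi$ if and only if it does not. Hence a defining sentence with $r$ quantifiers has $c_k(r+1)>m$. ∎

Finally, the logarithmic term in Theorem 4.1(b) is necessary.

**Proposition 6.4.** *For every fixed $k$ and all large $n$, there are two structures with at most $n$ elements that are separated by a $(3,\log\log n+O(1))$-sentence, but whose separation in $\mathrm{FO}^k$ needs $\Omega(\log n)$ quantifiers.*

*Proof.* Let $m=\lfloor\log n\rfloor-1$. For each family $F$ of subsets of $\{1,\dots,m\}$, form the structure consisting of the ordered set $\{1,\dots,m\}$, one marked element for each set in $F$, and the membership relation. Whether a given set belongs to $F$ is expressed by a $(3,\log m+O(1))$-sentence. So such sentences separate any two of these $2^{2^m}$ structures.

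If $c_k(r+1)<m$, there are fewer than $2^m$ inequivalent $\mathrm{FO}^k$-sentences with at most $r$ quantifiers. Two of the structures then agree on all of them. ∎

## 7. The Number of Quantifiers for Connectivity

The existence of an $s$-$t$ path of length at most $D$ has quantifier rank $\log D+O(1)$. Fagin, Lenchner, Vyas and Williams [FLVW22] express it with $3\log_3D+O(1)\approx1.893\log D$ quantifiers, and their lower bound is the rank. We show that their upper bound is the true value.

**Theorem 7.1.** *A sentence that holds in a finite graph with constants $s,t$ exactly when there is an $s$-$t$ path of length at most $D$ has at least $3\log_3D-3$ quantifiers.*

*Proof.* We use a prefix game in which each block of quantifiers is played in one move (see, e.g., [DS21]). Define a relation $\preceq_\Pi$ on pebbled graphs by recursion on the maximal blocks of the prefix $\Pi$.

- For the empty prefix, $G\preceq G'$ means that the constants and pebbles define a partial isomorphism.
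- $G\preceq_{\exists^e\Pi}G'$ means that for every $e$-tuple $\bar a$ in $G$ there is $\bar b$ in $G'$ with $(G,\bar a)\preceq_\Pi(G',\bar b)$.
- $G\preceq_{\forall^e\Pi}G'$ means that for every $e$-tuple $\bar b$ in $G'$ there is $\bar a$ in $G$ with $(G,\bar a)\preceq_\Pi(G',\bar b)$.

If $G\preceq_\Pi G'$, then every prenex sentence with prefix $\Pi$ that holds in $G$ holds in $G'$. The relation is transitive, and it is implied by a Duplicator win in the $|\Pi|$-round EF game.

It also has a *replacement property*. Call $s$ and $t$ the terminals of a graph. Suppose that $X\preceq_\Pi Y$, and that a pebbled graph $G$ contains a copy of $X$ attached only at its terminals, with no pebble or constant in its interior. Let $G'$ be obtained by replacing this copy by $Y$. Then $G\preceq_\Pi G'$, because Duplicator can follow her strategy inside the copy and mirror all moves outside it.

Write $\parallel$ for parallel composition, which identifies the two vertices $s$ and the two vertices $t$. Series composition identifies the vertex $t$ of one graph with the vertex $s$ of the next.

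**Claim.** *If the existential blocks of $\Pi$ have lengths $e_1,\dots,e_h$, there are graphs $X\preceq_\Pi Y$ such that the $s$-$t$ distance is $2\prod_i(e_i+1)$ in $X$ and infinite in $Y$.*

For the empty prefix, let $X$ be a path of length two and let $Y$ consist of two isolated terminals. Now suppose that $X$ and $Y$ work for $\Pi$, and prepend a block.

*The prefix $\forall^e\Pi$.* Let $Z$ be the parallel composition of $e$ copies of $Y$. Put $X'=X\parallel Z$ and $Y'=Y\parallel Z$. Any $e$ pebbles in $Y'$ miss the interior of one of its $e+1$ copies of $Y$, so by symmetry we may assume that they lie in $Z$. Duplicator mirrors them, and the replacement property applies. The distances are unchanged.

*The prefix $\exists^e\Pi$.* Let $U$ be the series composition of $e+1$ copies of $X$. Let $U_i$ be obtained from $U$ by replacing the $i$-th copy by $Y$. Let $W$ be the parallel composition of $e+|\Pi|$ copies of each of $U_1,\dots,U_{e+1}$. Put $X'=U\parallel W$ and $Y'=W$. The distance in $X'$ is $e+1$ times that in $X$, and $Y'$ has no $s$-$t$ path.

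An $e$-tuple $\bar a$ in $X'$ misses the interior of the $i$-th copy of $X$ in $U$, for some $i$. By replacement,
$$(X',\bar a)\preceq_\Pi(U_i\parallel W,\bar a).$$
The graphs $U_i\parallel W$ and $W$ differ only in their number of parallel copies of $U_i$, and both have at least $e+|\Pi|$ of them. So Duplicator wins the EF game on them with $e+|\Pi|$ rounds. Her answer $\bar b$ to $\bar a$ satisfies $(U_i\parallel W,\bar a)\preceq_\Pi(W,\bar b)$. Transitivity completes the proof of the Claim.

Now take a defining sentence in prenex form, with a prefix $\Pi$ of length $r$. It fails in $Y$, and hence in $X$. Therefore $D<2\prod_i(e_i+1)$. Consecutive existential blocks are separated by a universal quantifier, so $\sum_i(e_i+1)\le r+1$. Since $a\le3^{a/3}$ for every positive integer $a$, we obtain $D<2\cdot3^{(r+1)/3}$. Thus
$$r>3\log_3D-3\log_32-1>3\log_3D-3.\qquad∎$$

## 8. Open Problems & Future Directions

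For properties that need many variables, Theorem 5.4 leaves a gap of nearly a logarithmic factor. Is there a polynomial-time property of rank $O(\log n)$ that provably needs $\omega(\log n)$ quantifiers? Unless the proof also yields superpolynomial formula lower bounds, the logarithmic-rank definitions of such a property must use unboundedly many variables, and the lower bound must be $o(\log^2n)$.

We have not optimized the constant 36 in Theorem 4.1, and it would be interesting to know its best value. Similarly, how many additional variables does Corollary 4.2 require? By [Vin24], at least one is needed.

Finally, the graphs in the proof of Theorem 7.1 have many more than $D$ vertices. Does $s$-$t$ connectivity on $n$-vertex graphs also need $(3-o(1))\log_3n$ quantifiers?

## References

[AV95] S. Abiteboul and V. Vianu. Computing with first-order logic. *J. Comput. Syst. Sci.* 50(2), 1995.

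[CFI+24a] M. Carmosino, R. Fagin, N. Immerman, P. G. Kolaitis, J. Lenchner, and R. Sengupta. Multi-structural games and beyond. *Log. Methods Comput. Sci.* 20(4:27), 2024.

[CFI+24b] M. Carmosino, R. Fagin, N. Immerman, P. G. Kolaitis, J. Lenchner, and R. Sengupta. On the number of quantifiers needed to define Boolean functions. *MFCS*, 2024. arXiv:2407.00688.

[DLW95] A. Dawar, S. Lindell, and S. Weinstein. Infinitary logic and inductive definability over finite structures. *Inf. Comput.* 119(2), 1995.

[DS21] A. Dawar and A. Sankaran. Extension preservation in the finite and prefix classes of first order logic. *CSL*, 2021.

[FLRV21] R. Fagin, J. Lenchner, K. W. Regan, and N. Vyas. Multi-structural games and number of quantifiers. *LICS*, 2021. arXiv:2104.14709.

[FLVW22] R. Fagin, J. Lenchner, N. Vyas, and R. Williams. On the number of quantifiers as a complexity measure. *MFCS*, 2022. arXiv:2207.00104.

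[FR79] J. Ferrante and C. Rackoff. *The Computational Complexity of Logical Theories.* Springer, 1979.

[GS05] M. Grohe and N. Schweikardt. The succinctness of first-order logic on linear orders. *Log. Methods Comput. Sci.* 1(1), 2005.

[Imm81] N. Immerman. Number of quantifiers is better than number of tape cells. *J. Comput. Syst. Sci.* 22(3), 1981.

[KL80] R. M. Karp and R. J. Lipton. Some connections between nonuniform and uniform complexity classes. *STOC*, 1980.

[Ott97] M. Otto. *Bounded Variable Logics and Counting.* Lecture Notes in Logic 9, Springer, 1997.

[Spi71] P. M. Spira. On time-hardware complexity tradeoffs for Boolean functions. *Hawaii International Conference on System Sciences*, 1971.

[Vin24] H. Vinall-Smeeth. From quantifier depth to quantifier number: separating structures with $k$ variables. *LICS*, 2024. arXiv:2311.15885.
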